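\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\NT}{\widetilde{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
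\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{\mathcal{D}}
\DeclareMathOperator{\ran}{\mathcal{R}}
\numberwithin{equation}{section}

\title[Boundary Value Problems for Generalized Stokes Systems]{On Kato's Estimate and Boundary Value Problems for the Generalized Stokes System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish an $\L^2$-theory of boundary value problems for the system $-\dv(\mu\nabla u)+\nabla\phi=0$, $\dv(u)=0$, above a Lipschitz graph. The coefficients are bounded, measurable and independent of the vertical variable. For all complex coefficients with a G\r{a}rding inequality, we show that square integrable Cauchy data split boundedly into the data of solutions above and below the graph. This bounds the layer potentials, and the underlying estimate contains the Kato square root property of the generalized Stokes operator. On the half-space we deduce that the Dirichlet, regularity and traction problems are well-posed in $\L^2$ for every such scalar viscosity, however large its contrast. This persists under small perturbations of the coefficients and of the boundary. For symmetric coefficients on arbitrary Lipschitz graphs we obtain well-posedness in all intermediate Sobolev spaces. The results include the Lam\'e system, uniformly up to the incompressible limit.
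\end{abstract}
\maketitle

\section{Introduction}

\noindent In 1988, Fabes, Kenig and Verchota~\cite{FKV} and Dahlberg, Kenig and Verchota~\cite{DKV} solved the Dirichlet, regularity and traction problems for the Stokes system in Lipschitz domains with square integrable data. For symmetric elliptic equations, such results need no smoothness of the coefficients as long as these are independent of the variable transversal to the boundary~\cite{JK,KP}. Kenig observed that Kato's square root estimate is a statement of the same kind: it compares Dirichlet and Neumann data for coefficients of block form~\cite{Kenig}. After the solution of the Kato problem~\cite{AHLMT}, this connection grew into a first-order theory of elliptic systems~\cite{AKM,AAM,AA}. It gives $\L^2$-bounds for layer potentials for all complex coefficients~\cite{Rosen} and well-posedness for Hermitian ones. Well-posedness does require some structure. Even for real scalar equations, the Neumann problem can fail in every $\L^p$~\cite{Mourgoglou}.

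For the Stokes operator with bounded measurable coefficients, Haardt and Tolksdorf~\cite{HT} proved the square root property on the whole space, and Haardt~\cite{Haardt} recently developed the $\L^p$-theory of the semigroup. Boundary value problems are the first application of the elliptic square root property listed in~\cite{HT}. To our knowledge, their Stokes counterpart has been missing. The results with $\L^2$-data that we know of concern constant or regular coefficients~\cite{FKV,DKV,MW,DM}, and those for measurable viscosities concern variational solutions~\cite{KMW}.

In this article we develop that counterpart. We consider the system
\begin{align}\label{eq:system}
 \dv(\sigma)=0,\qquad \sigma\coloneqq\mu\nabla u-\phi\Id,\qquad \dv(u)+\kappa\phi=0 .
\end{align}
Our main case is the generalized Stokes system, $\kappa=0$, and in particular a fluid of variable viscosity, $\mu G=\nu(G+G^\top)$. A compressibility $\kappa\geq0$ costs no extra work and gives the Lam\'e system with moduli $\nu$ and $1/\kappa$.

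The pressure obstructs the elliptic theory twice. First, the matrix of the associated first-order system is not strictly accretive, because its quadratic form vanishes on all pure pressure data. We show that an inf-sup argument at each vertical frequency can replace accretivity. The first-order operator is \emph{local}, so its resolvent has exponential off-diagonal decay, in contrast to the polynomial bounds of~\cite{HT}. Second, the Rellich identity controls only the strain on the boundary, and neither the pressure nor the rotation. In~\cite{FKV,DKV} this is overcome by using that the pressure is harmonic, which is false for variable viscosity. We recover the missing quantities from the Kato-type estimate itself.

We now describe the results in detail. Let $d=n+1\geq2$ and write points of $\IR^d$ as $(x_0,x)\in\IR\times\IR^n$.

\begin{assumption}\label{ass}
The function $\psi\colon\IR^n\to\IR$ is Lipschitz continuous. The coefficients $\mu\in\L^\infty(\IR^d;\cL(\IC^{d\times d}))$ and $\kappa\in\L^\infty(\IR^d;[0,\infty))$ do not depend on $x_0$. For some $\mu_\bullet,\mu^\bullet>0$ we have $\|\mu\|_{\L^\infty}\leq\mu^\bullet$ and
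\[
 \Re\int_{\IR^d}\mu\nabla u\cdot\overline{\nabla u}\geq\mu_\bullet\int_{\IR^d}|\nabla u|^2\qquad(u\in\H^1(\IR^d;\IC^d)).
\]
\end{assumption}

Put $\Omega_\pm\coloneqq\{\pm(x_0-\psi(x))>0\}$ and $\n\coloneqq(1,-\nabla\psi)$. For a function $F$ on $\Omega_\pm$ let $F[t](x)\coloneqq F(t+\psi(x),x)$ and define the nontangential maximal function
\[
 \NT F(x)\coloneqq\sup_{t>0}\bigg(\fint_t^{2t}\fint_{B(x,t)}|F[\pm r](y)|^2\,\d y\,\d r\bigg)^{1/2}.
\]
A \emph{weak solution} is a pair $(u,\phi)\in\H^1_{\mathrm{loc}}\times\L^2_{\mathrm{loc}}$ that satisfies~\eqref{eq:system} in the sense of distributions. For $0\leq s\leq1$ let $X^s_\pm$ be the space of weak solutions in $\Omega_\pm$, modulo constant velocities, with finite norm
\[
 \|(u,\phi)\|_{X^s}^2\coloneqq
 \begin{cases}
 \displaystyle\int_{\Omega_\pm}\big(|\nabla u|^2+|\phi|^2\big)\,|x_0-\psi(x)|^{1-2s},&0\leq s<1,\\[8pt]
 \|\NT(\nabla u,\phi)\|_{\L^2}^2,&s=1.
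 \end{cases}
\]
The \emph{Cauchy data} of a solution at height $t$ are the traction and the tangential gradient,
\begin{align}\label{eq:cauchy}
 f(t)=(f_\perp(t),f_\parallel(t))\coloneqq\big(\sigma[t]^\top\n,\ \nabla_x(u[t])\big).
\end{align}
We measure them in the space
\[
 \cH^s=\cH^s_\perp\oplus\cH^s_\parallel\coloneqq\big\{(h_\perp,h_\parallel)\in\dot\H^{s-1}(\IR^n;\IC^d\times\IC^{n\times d}):h_\parallel\text{ is a gradient}\big\}.
\]
Our first theorem needs neither symmetry nor smallness.

\begin{theorem}\label{thm:kato}
Let Assumption~\ref{ass} hold and let $0\leq s\leq1$.
\begin{enumerate}
\item For $(u,\phi)\in X^s_\pm$ the limit $h=\lim_{t\to0\pm}f(t)$ exists in $\cH^s$, and $\|h\|_{\cH^s}\simeq\|(u,\phi)\|_{X^s}$.
\item The spaces $\cH^s_\pm$ of all these limits satisfy $\cH^s=\cH^s_+\oplus\cH^s_-$, and
\[
 \|h_++h_-\|_{\cH^s}\simeq\|h_+\|_{\cH^s}+\|h_-\|_{\cH^s}\qquad(h_\pm\in\cH^s_\pm).
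\]
\item If $s=0$, then the constant in $u$ can be chosen such that $u[t]$ converges in $\L^2$ as $t\to0\pm$ and $\|\NT u\|_{\L^2}\lesssim\|h\|_{\cH^0}$.
\end{enumerate}
\end{theorem}

Splitting $(g,0)$ and $(0,\nabla g)$ produces the single and double layer potentials of $g$. So Theorem~\ref{thm:kato} gives their $\L^2$-bounds, without any kernel estimates. The square function estimate behind it also implies the main theorem of~\cite{HT}, see Corollary~\ref{cor:HT}.

We call the Dirichlet problem $(\mathrm D)_s$ \emph{well-posed} if $(u,\phi)\mapsto h_\parallel$ is an isomorphism from $X^s_+$ onto $\cH^s_\parallel$. We call the traction problem $(\mathrm N)_s$ well-posed if $(u,\phi)\mapsto h_\perp$ is an isomorphism from $X^s_+$ onto $\cH^s_\perp$. The map from the datum to $h$ is the \emph{solution operator}. Thus $(\mathrm D)_0$, $(\mathrm D)_1$ and $(\mathrm N)_1$ are the Dirichlet, regularity and traction problems with $\L^2$-data.

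We call $\mu$ \emph{symmetric} if almost everywhere
\begin{align}\label{eq:symmetric}
 \mu=\mu^*\quad\text{and}\quad\mu G\cdot\overline G\geq\mu_\bullet|G+G^\top|^2\qquad(G\in\IC^{d\times d}).
\end{align}
We call it \emph{mirror invariant} if $\mu(\rho G\rho)=\rho(\mu G)\rho$ for $\rho\coloneqq\operatorname{diag}(-1,1,\dots,1)$. Every viscosity law $\mu G=\nu(G+G^\top)$ with $\nu$ real, bounded and uniformly positive has both properties, and satisfies the G\r{a}rding inequality by Korn's inequality.

\begin{theorem}\label{thm:wp}
Let Assumption~\ref{ass} hold and let $\mu$ be symmetric. Then $(\mathrm D)_s$ and $(\mathrm N)_s$ are well-posed for all $0<s<1$. They are also well-posed for $s=0$ and $s=1$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\psi=0$ and $\mu$ is mirror invariant;
\item[(b)] $\psi$ is arbitrary, $\mu=\Id$ and $\kappa=0$.
\end{enumerate}
\end{theorem}

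Case~(b) is the theorem of~\cite{FKV} for graph domains. We include it because the next result extends it to measurable coefficients. As in~\cite{HT}, this result comes from holomorphic dependence.

\begin{theorem}\label{thm:stable}
Let $(\mu,\kappa,\psi)$ satisfy Assumption~\ref{ass}, let $0\leq s\leq 1$, and let $(\mathrm D)_s$ or $(\mathrm N)_s$ be well-posed. Then there are $\delta,C>0$ such that the same problem is well-posed for all $(\mu',\kappa',\psi')$ that satisfy Assumption~\ref{ass} and
\[
 \eta\coloneqq\|\mu-\mu'\|_{\L^\infty}+\|\kappa-\kappa'\|_{\L^\infty}+\|\nabla\psi-\nabla\psi'\|_{\L^\infty}<\delta .
\]
The two solution operators differ in norm by at most $C\eta$.
\end{theorem}

For isotropic fluids and solids our results read as follows.

\begin{corollary}\label{cor:viscosity}
For every $M\geq1$ there is $\delta=\delta(d,M)>0$ with the following property. Let $\nu\colon\IR^n\to[M^{-1},M]$ and $\kappa\colon\IR^n\to[0,M]$ be measurable, let $\mu G=\nu(G+G^\top)$, and let $\|\nabla\psi\|_{\L^\infty}<\delta$. Then the Dirichlet, regularity and traction problems in $\Omega_+$ are well-posed in $\L^2$. Their solutions with datum $g$ satisfy, respectively,
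\[
 \|\NT u\|_{\L^2}\lesssim\|g\|_{\L^2},\quad\|\NT(\nabla u,\phi)\|_{\L^2}\simeq\|\nabla g\|_{\L^2},\quad\|\NT(\nabla u,\phi)\|_{\L^2}\simeq\|g\|_{\L^2}.
\]
The map $\Lambda_\nu$ from boundary velocity to traction satisfies
\[
 \|\Lambda_\nu g\|_{\L^2}\simeq\|\nabla g\|_{\L^2}\quad\text{and}\quad\|\Lambda_{\nu}g-\Lambda_{\nu'}g\|_{\L^2}\lesssim\|\nu-\nu'\|_{\L^\infty}\|\nabla g\|_{\L^2}
\]
for any two such viscosities. All constants depend only on $d$ and $M$.
\end{corollary}

For example, this covers two fluids of arbitrary viscosity ratio that occupy the vertical cylinders over an arbitrary measurable set and its complement. We do not obtain the endpoints $s=0,1$ for general symmetric coefficients. In particular, we leave them open for a scalar viscosity when its contrast and the Lipschitz constant are both large.

The article is organized as follows. In Section~\ref{sec:resolvent} we write~\eqref{eq:system} as a first-order system and prove the resolvent bounds. Section~\ref{sec:sfe} contains the square function estimate. That resolvent bounds can replace accretivity in this step is due to Hyt\"onen, McIntosh and Portal~\cite{HMP,HM}. Theorem~\ref{thm:kato} is proved in Section~\ref{sec:cauchy} by the methods of~\cite{AAM,AA,AMM}. Section~\ref{sec:rellich} treats the degenerate Rellich identity and proves Theorem~\ref{thm:wp}. Theorem~\ref{thm:stable} and Corollary~\ref{cor:viscosity} follow in Section~\ref{sec:holomorphic}.

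\subsection*{Notation}
Rows and columns of $G\in\IC^{d\times d}$ are numbered from $0$ to $n$, and the indices $j,k$ of matrix entries run from $1$ to $n$. The rows are denoted by $G_\alpha$. We write $G=(G_\perp,G_\parallel)$, where $G_\perp=G_0$ and $G_\parallel$ consists of the other rows. We set $\nabla u=(\partial_\alpha u_i)_{\alpha,i}$, $\dv(G)=\sum_\alpha\partial_\alpha G_\alpha$, $(a\otimes b)_{\alpha i}=a_\alpha b_i$ and $G\cdot H=\sum G_{\alpha i}H_{\alpha i}$.

Unlabeled norms and inner products are those of $\L^2(\IR^n)$. For $\theta\leq0$, the space $\dot\H^\theta$ consists of the tempered distributions $h$ with $\hat h\in\L^2_{\mathrm{loc}}$ and $|\xi|^\theta\hat h\in\L^2$. Domain and range are denoted by $\dom$ and $\ran$. Implicit constants depend only on $d$, $s$, $\mu_\bullet$, $\mu^\bullet$ and upper bounds for $\kappa$ and $|\nabla\psi|$. In Theorem~\ref{thm:stable} they also depend on the norm of the solution operator.

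\section{$\L^2$-theory of the first-order Stokes resolvent}\label{sec:resolvent}

\noindent In this section we eliminate the pressure by pointwise algebra. The main result is the resolvent bound of Proposition~\ref{prop:admissible}. For $\tau\in\IR$ and $w\in\H^1(\IR^n;\IC^d)$ put
\[
 \nabla_\tau w\coloneqq\ii\tau\,\n\otimes w+(0,\nabla_xw).
\]

\begin{lemma}\label{lem:garding}
For all such $\tau$ and $w$, and for almost every $x$ and all $a\in\IC^d$, we have
\begin{align}\label{eq:garding}
 \Re\langle\mu\nabla_\tau w,\nabla_\tau w\rangle\geq\mu_\bullet\|\nabla_\tau w\|^2,\qquad\Re\,\mu(\n\otimes a)\cdot\overline{\n\otimes a}\geq\mu_\bullet|a|^2.
\end{align}
\end{lemma}

\begin{proof}
Fix $\zeta\in\mathrm C_c^\infty(\IR)$ with $\L^2$-norm one. Apply Assumption~\ref{ass} to the function $\eps^{1/2}\zeta(\eps x_0)\e^{\ii\tau(x_0-\psi(x))}w(x)$ and let $\eps\to0$. This gives the first inequality. Divide it by $\tau^2$ and let $\tau\to\infty$. The result extends to $w\in\L^2$ by density, and hence holds pointwise. Finally, use $|\n|\geq1$.
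\end{proof}

\begin{lemma}\label{lem:pointwise}
For almost every $x$ the map
\[
 (G,\phi)\mapsto f\coloneqq\big(\sigma^\top\n,\ (G_j+\partial_j\psi\,G_0)_{j=1}^n\big),\qquad\sigma\coloneqq\mu G-\phi\Id,
\]
is a bijection from $\{(G,\phi):\tr G+\kappa\phi=0\}$ onto $\IC^{d\times d}$, and $|f|\simeq|G|+|\phi|$.
\end{lemma}

\begin{proof}
Both spaces have dimension $d^2$, so it suffices to show $|G|+|\phi|\lesssim|f|$. With $a\coloneqq G_0$ we have $G=\n\otimes a+(0,f_\parallel)$. The equation $(\mu G)^\top\n-\phi\n=f_\perp$ gives $|\phi|\lesssim|a|+|f|$. Multiply this equation by $\overline a$ and use $\n\cdot a=-\kappa\phi-\tr(0,f_\parallel)$ to get
\[
 \mu G\cdot\overline{\n\otimes a}+\kappa|\phi|^2+\phi\,\overline{\tr(0,f_\parallel)}=f_\perp\cdot\overline a .
\]
By~\eqref{eq:garding} we obtain $|a|^2\lesssim|f|(|a|+|f|)$, that is, $|a|\lesssim|f|$.
\end{proof}

From now on $G$, $\phi$ and $\sigma$ denote the quantities associated with $f$ by this lemma. We define $B=B_\mu\in\L^\infty(\IR^n;\cL(\IC^{d\times d}))$ and two operators on $\L^2(\IR^n;\IC^{d\times d})$ by
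\[
 Bf\coloneqq(G_0,\sigma_\parallel),\qquad Df\coloneqq(\dv_xf_\parallel,-\nabla_xf_\perp),\qquad Jf\coloneqq(-f_\perp,f_\parallel).
\]
The operator $D$ is self-adjoint on its maximal domain, and $DJ=-JD$. The closure of its range is $\cH\coloneqq\cH^1$, on which $D^2=-\Delta$. By construction,
\begin{align}\label{eq:pairing}
 G=\n\otimes(Bf)_\perp+(0,f_\parallel),\qquad\sigma\cdot\overline{\big(\n\otimes a+(0,F)\big)}=f_\perp\cdot\overline a+(Bf)_\parallel\cdot\overline F
\end{align}
for all $a\in\IC^d$ and $F\in\IC^{n\times d}$. If $f',G',\phi',\sigma'$ are associated with each other through $\mu^*$ in place of $\mu$, then
\begin{align}\label{eq:reciprocity}
 \sigma\cdot\overline{G'}=\mu G\cdot\overline{G'}+\kappa\phi\overline{\phi'}=G\cdot\overline{\sigma'}.
\end{align}
Expanding both ends by~\eqref{eq:pairing} gives
\begin{align}\label{eq:adjoint}
 (JB_\mu)^*=JB_{\mu^*}.
\end{align}

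\begin{lemma}\label{lem:ode}
The Cauchy data~\eqref{eq:cauchy} of a weak solution in $\Omega_\pm$ satisfy
\begin{align}\label{eq:ode}
 \partial_tf+DBf=0
\end{align}
in the sense of distributions. Conversely, every solution $f\in\L^2_{\mathrm{loc}}(\{\pm t>0\};\cH)$ of~\eqref{eq:ode} arises in this way from a weak solution, which is unique up to a constant velocity.
\end{lemma}

\begin{proof}
The map $(t,x)\mapsto(t+\psi(x),x)$ is bi-Lipschitz and preserves measure, and
\[
 (\nabla v)[t]=\n\otimes\partial_t(v[t])+(0,\nabla_x(v[t])).
\]
Hence $f(t)$ is associated with $((\nabla u)[t],\phi[t])$, and $\partial_t(u[t])=(Bf)_\perp$. This gives the component $\partial_tf_\parallel=\nabla_x(Bf)_\perp$ of~\eqref{eq:ode}. By~\eqref{eq:pairing} the other component is equivalent to $\dv(\sigma)=0$.

Conversely, \eqref{eq:ode} and $f(t)\in\cH$ show that $((Bf)_\perp,f_\parallel)$ is curl-free in $(t,x)$. A potential of this field defines $u$, and Lemma~\ref{lem:pointwise} defines $\phi$.
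\end{proof}

By~\eqref{eq:pairing} we have
\begin{align}\label{eq:form}
 \Re\,Bf\cdot\overline f=\Re\,\mu G\cdot\overline G+\kappa|\phi|^2 .
\end{align}
For $\kappa=0$ this vanishes on all $f=(q\n,0)$ with $q\in\L^2$, and these belong to $\cH$. So $B$ is never strictly accretive on $\cH$. We use the following substitute.

\begin{definition}
Let $\Pi$ be the orthogonal projection onto $\cH$. We call a function $B\in\L^\infty(\IR^n;\cL(\IC^{d\times d}))$ \emph{admissible} if $\hat B\coloneqq\Pi B|_\cH$ is invertible on $\cH$ and the resolvents $R_t\coloneqq(1+\ii tDB)^{-1}$, $t\in\IR\setminus\{0\}$, exist and are uniformly bounded on $\L^2$.
\end{definition}

In statements about a general admissible $B$, constants depend on $d$, $\|B\|_{\L^\infty}$, $\|\hat B^{-1}\|$ and $\sup_t\|R_t\|$.

\begin{remark}\label{rem:admissible}
If $\hat B$ is invertible, then $\L^2=\ker(\Pi B)\oplus\cH$ and $DB=0\oplus D\hat B$. The resolvent condition then says that $(\hat B^{-1}+\ii tD)^{-1}$ exists and is uniformly bounded on $\cH$. Hence admissibility passes, with uniform bounds, to $B^*$ and to small $\L^\infty$-perturbations of $B$.
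\end{remark}

\begin{proposition}\label{prop:admissible}
Under Assumption~\ref{ass}, the function $B_\mu$ is admissible.
\end{proposition}

\begin{proof}
We begin with $\hat B$. Let $f\in\cH$ and $a\coloneqq(Bf)_\perp=(\hat Bf)_\perp$. Define $F\in\cH$ by $F_{jk}\coloneqq\partial_j\partial_k\Delta^{-1}\phi$, with zero entries in row $0$ and column $0$. Then $\tr F=\phi$, $\|F\|=\|\phi\|$ and $\langle\sigma,F\rangle=\langle\hat Bf,F\rangle$. It follows that $\|\phi\|\leq\mu^\bullet\|G\|+\|\hat Bf\|$, and therefore
\begin{align}\label{eq:hatB}
 \|f\|\lesssim\|\hat Bf\|+\|f_\parallel\|.
\end{align}
By~\eqref{eq:garding} with $\tau=0$ and density,
\begin{align*}
 \mu_\bullet\|f_\parallel\|^2&\leq\Re\langle\mu(0,f_\parallel),(0,f_\parallel)\rangle\\
 &=\Re\Big(\langle(\hat Bf)_\parallel,f_\parallel\rangle-\langle\mu(\n\otimes a),(0,f_\parallel)\rangle-\langle\phi,\n\cdot a+\kappa\phi\rangle\Big)\lesssim\|\hat Bf\|\,\|f\|,
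\end{align*}
where we used $\kappa\geq0$. Together with~\eqref{eq:hatB} this gives $\|f\|\lesssim\|\hat Bf\|$. The same holds for $\mu^*$ in place of $\mu$, and hence for $\hat B^*$ by~\eqref{eq:adjoint}. So $\hat B$ is invertible.

Next, let $g\in\L^2$, $t\neq0$ and $\tau\coloneqq-1/t$. The equation $(1+\ii tDB)f=g$ reads
\[
 \ii\tau(f_\perp-g_\perp)+\dv_x(Bf)_\parallel=0,\qquad\ii\tau(f_\parallel-g_\parallel)=\nabla_x(Bf)_\perp .
\]
Put $w\coloneqq(Bf)_\perp/(\ii\tau)$. By~\eqref{eq:pairing}, the second equation means that $w\in\H^1$ and $G=\nabla_\tau w+(0,g_\parallel)$. The first means that $\langle\sigma,\nabla_\tau v\rangle=\langle g_\perp,\ii\tau v\rangle$ for all $v\in\H^1$.

Equip $V\coloneqq\H^1(\IR^n;\IC^d)\times\L^2(\IR^n)$ with the Hilbert norm $(\|\nabla_\tau v\|^2+\|q\|^2)^{1/2}$, and note that $|\tau v|\leq|\nabla_\tau v|$. Define
\[
 \mathfrak b((w,\phi),(v,q))\coloneqq\langle\mu\nabla_\tau w,\nabla_\tau v\rangle-\langle\phi,\tr\nabla_\tau v\rangle+\langle\tr\nabla_\tau w+\kappa\phi,q\rangle .
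\]
By Lemma~\ref{lem:pointwise}, solutions $f\in\dom(DB)$ correspond bijectively to pairs $(w,\phi)\in V$ such that
\begin{align}\label{eq:saddle}
 \mathfrak b((w,\phi),(v,q))=\langle g_\perp,\ii\tau v\rangle-\langle\mu(0,g_\parallel),\nabla_\tau v\rangle-\langle\tr(0,g_\parallel),q\rangle
\end{align}
for all $(v,q)\in V$. The right-hand side is a functional of norm $\lesssim\|g\|$.

To solve~\eqref{eq:saddle}, observe that $\nabla_\tau(\e^{\ii\tau\psi}z)=\e^{\ii\tau\psi}(\ii\tau z,\nabla_xz)$. By Plancherel's theorem, the vector field
\[
 \Psi\phi\coloneqq\e^{\ii\tau\psi}\,(\ii\tau,\nabla_x)(\Delta-\tau^2)^{-1}(\e^{-\ii\tau\psi}\phi)\in\H^1(\IR^n;\IC^d)
\]
therefore satisfies $\tr\nabla_\tau\Psi\phi=\phi$ and $\|\nabla_\tau\Psi\phi\|=\|\phi\|$. With $\eps\coloneqq\mu_\bullet/(\mu^\bullet)^2$ we get
\begin{align*}
 \Re\mathfrak b((w,\phi),(w-\eps\Psi\phi,\phi))&\geq\mu_\bullet\|\nabla_\tau w\|^2+\eps\|\phi\|^2-\eps\mu^\bullet\|\nabla_\tau w\|\,\|\phi\|\\
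 &\geq\tfrac{\mu_\bullet}2\|\nabla_\tau w\|^2+\tfrac\eps2\|\phi\|^2 .
\end{align*}
The map $(v,q)\mapsto(v-\eps\Psi q,q)$ is an automorphism of $V$ with bounds independent of $\tau$. By the Lax--Milgram lemma, \eqref{eq:saddle} has a unique solution, and its norm is $\lesssim\|g\|$. Hence $\|f\|\lesssim\|g\|$ uniformly in $t$.
\end{proof}

\begin{lemma}\label{lem:od}
If $B$ is admissible, then there is $c>0$ such that for all measurable $E,F\subseteq\IR^n$ and $t\neq0$ we have
\[
 \|\mathbf 1_ER_t\mathbf 1_F\|_{\cL(\L^2)}\lesssim\e^{-c\dist(E,F)/|t|}.
\]
\end{lemma}

\begin{proof}
For bounded Lipschitz $\theta$, the operator $\e^\theta DB\e^{-\theta}$ differs from $DB$ by a multiplication operator of norm $\lesssim\|\nabla\theta\|_{\L^\infty}$. A Neumann series bounds $\e^\theta R_t\e^{-\theta}$ if $|t|\,\|\nabla\theta\|_{\L^\infty}\leq c$. Take $\theta=c|t|^{-1}\min\{\dist(\cdot,F),\dist(E,F)\}$.
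\end{proof}

\section{The square function estimate}\label{sec:sfe}

\noindent Let $B$ be admissible and let $T\coloneqq D\hat B$ be the part of $DB$ in $\cH$. This operator is injective, and it is bisectorial by the resolvent bounds. Put
\[
 \Theta_t\coloneqq tDB(1+t^2(DB)^2)^{-1}=\tfrac1{2\ii}(R_{-t}-R_t).
\]
The next proposition is known from~\cite{HMP,HM}. Since we need uniform constants, we check that the proof in~\cite[Sec.~5]{AKM} applies.

\begin{proposition}\label{prop:sfe}
If $B$ is admissible, then
\begin{align}\label{eq:sfe}
 \int_0^\infty\|\Theta_th\|^2\,\frac{\d t}t\lesssim\|h\|^2\qquad(h\in\cH),
\end{align}
and $T$ has a bounded $\H^\infty$-calculus on a bisector.
\end{proposition}

Let $\cA_t$ be the averaging operator over the dyadic cubes with $t\leq\ell(Q)<2t$. Put $P_t\coloneqq\e^{t^2\Delta}$ and $R(Q)\coloneqq Q\times(0,\ell(Q)]$. By Lemma~\ref{lem:od}, $\Theta_t$ acts on bounded functions, so we can define the principal part $\gamma_t(x)w\coloneqq(\Theta_tw)(x)$ for $w\in\IC^{d\times d}$. We use the following standard facts from~\cite{AHLMT} and~\cite[Sec.~5]{AKM}. None of them involves accretivity.
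\begin{enumerate}
\item[(F1)] The off-diagonal bounds imply $\|\gamma_t\cA_tF\|\lesssim\|F\|$ and $\|(\Theta_t-\gamma_t\cA_t)F\|\lesssim t\|\nabla F\|$.
\item[(F2)] $\int_0^\infty\|\cA_t(1-P_t)h\|^2\frac{\d t}t\lesssim\|h\|^2$.
\item[(F3)] $|\fint_QDv|^2\lesssim\ell(Q)^{-1}(\fint_Q|v|^2)^{1/2}(\fint_Q|Dv|^2)^{1/2}$ for $v\in\dom(D)$.
\item[(F4)] Suppose that for each dyadic cube $Q$ and each $w$ with $|w|=1$ there is a function $b$ with
\[
 \|b\|^2\lesssim|Q|,\qquad\Big|\fint_Qb-w\Big|\leq\frac12,\qquad\iint_{R(Q)}|\gamma_t\cA_tb|^2\,\frac{\d x\,\d t}t\lesssim|Q|.
\]
Then $|\gamma_t(x)|^2\frac{\d x\,\d t}t$ is a Carleson measure, and $\int_0^\infty\|\gamma_t\cA_th\|^2\frac{\d t}t\lesssim\|h\|^2$.
\end{enumerate}
Fact~(F4) combines the sectorial decomposition, the stopping time argument and Carleson's lemma, as in~\cite[Sec.~5]{HT}.

\begin{proof}[Proof of Proposition~\ref{prop:sfe}]
For $h\in\cH$ set $Q_th\coloneqq tD(-t^2\Delta)^{-1}(1-P_t)h\in\cH$. Then
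\begin{align}\label{eq:Qt}
 (1-P_t)h=tDB\,\hat B^{-1}Q_th,\qquad\int_0^\infty\|Q_th\|^2\,\frac{\d t}t\lesssim\|h\|^2,
\end{align}
the estimate being a consequence of Plancherel's theorem. Since $\Theta_t\,tDB$ is uniformly bounded, we have $\|\Theta_t(1-P_t)h\|\lesssim\|Q_th\|$. Write
\[
 \Theta_t-\gamma_t\cA_t=(\Theta_t-\gamma_t\cA_t)P_t+\Theta_t(1-P_t)-\gamma_t\cA_t\cA_t(1-P_t).
\]
With (F1) and (F2) we obtain the principal part approximation
\begin{align}\label{eq:ppa}
 \int_0^\infty\|(\Theta_t-\gamma_t\cA_t)h\|^2\,\frac{\d t}t\lesssim\|h\|^2\qquad(h\in\cH).
\end{align}

It remains to construct the test functions in (F4). Let $\ell\coloneqq\ell(Q)$, $w_Q\coloneqq\mathbf 1_{2Q}w$ and $b\coloneqq R_{\eps\ell}w_Q$. Then $\|b\|^2\lesssim|Q|$ and $b-w_Q=D(-\ii\eps\ell Bb)\in\cH$. By (F3) we have $|\fint_Qb-w|^2\lesssim\eps$. We fix $\eps$ so small that the left-hand side is at most $1/4$. On $R(Q)$ we have
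\[
 \gamma_t\cA_tb=\Theta_tb-(\Theta_t-\gamma_t\cA_t)(b-w_Q)+\Theta_t(w-w_Q).
\]
The first term satisfies $\|\Theta_tb\|\lesssim t\|DBb\|\lesssim t(\eps\ell)^{-1}|Q|^{1/2}$. The second is controlled by~\eqref{eq:ppa}. By Lemma~\ref{lem:od}, the third has $\L^2(Q)$-norm $\lesssim t\ell^{-1}|Q|^{1/2}$. Thus (F4) applies, and~\eqref{eq:sfe} follows.

The adjoint $T^*=\hat B^*D$ is similar to $D\hat B^*$, and $B^*$ is admissible. So $T^*$ satisfies the same square function estimate, and McIntosh's theorem~\cite{McIntosh} gives the bounded calculus.
\end{proof}

Before turning to boundary value problems, we show that these local estimates contain the nonlocal theorem of Haardt and Tolksdorf.

\begin{corollary}[{\cite[Thm.~1.2]{HT}}]\label{cor:HT}
Let $n\geq2$ and let $A$ be the generalized Stokes operator on $\L^2_\sigma(\IR^n)$ with bounded measurable coefficients $\mu'$ that satisfy a G\r{a}rding inequality. Then $\dom(A^{1/2})=\H^1_\sigma(\IR^n)$ and $\|A^{1/2}u\|\simeq\|\nabla u\|$.
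\end{corollary}

\begin{proof}
Let $\mu$ act as $\mu'$ on the block $(G_{jk})$ and as the identity on row $0$ and column $0$. Take $\psi=0$ and $\kappa=0$. Then Assumption~\ref{ass} holds. For $u\in\H^1_\sigma(\IR^n)$, let $h\in\cH$ have entries $h_{jk}=\partial_ju_k$ and zero entries otherwise. Put $f\coloneqq(1+t^2T^2)^{-1}h$ and $q\coloneqq tTf=\Theta_th$.

Since $h-f=tDBq$, we have $(f_{jk})=\nabla v$ for some $v\in\H^1(\IR^n;\IC^n)$ with $\|u-v\|\lesssim t\|q\|$. Since $q=tDBf$ and $G_{00}=-\dv v$, we also have
\[
 t\|\dv(\mu'\nabla v)-\nabla\phi\|+t\|\nabla\dv v\|\lesssim\|q\|.
\]
Hence $\|\dv v\|^2=\langle\dv(v-u),\dv v\rangle\lesssim\|q\|^2$. With the Leray projection $\mathbb P$ we have in $\H^{-1}_\sigma$
\[
 Au=A\mathbb P(u-v)+\mathbb P\dv\big(\mu'\nabla(v-\mathbb Pv)\big)-\mathbb P\big(\dv(\mu'\nabla v)-\nabla\phi\big),
\]
and $\|\nabla(v-\mathbb Pv)\|=\|\dv v\|$. Apply $t(1+t^2A)^{-1}$ and the Lax--Milgram resolvent bounds~\cite[Prop.~2.4]{HT} to the three terms. This gives $\|tA(1+t^2A)^{-1}u\|\lesssim\|\Theta_th\|$, so
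\[
 \int_0^\infty\|tA(1+t^2A)^{-1}u\|^2\,\frac{\d t}t\lesssim\|\nabla u\|^2.
\]
The same holds for $A^*$. The abstract reduction in~\cite[Sec.~3]{HT} completes the proof.
\end{proof}

\section{Solutions and their Cauchy data}\label{sec:cauchy}

\noindent We now turn the functional calculus into Theorem~\ref{thm:kato}. Let $\chi_\pm$ be the spectral projections of $T$ for the right and left half-planes, and let $|T|\coloneqq(\chi_+-\chi_-)T$. The semigroup $\e^{-t|T|}$ is bounded and holomorphic. Both it and its adjoint tend strongly to zero as $t\to\infty$.

We first extend the calculus to $\cH^s$. We have $\ran(T)=\ran(D)=\cH^0\cap\cH^1$ and $\|Tk\|_{\cH^0}=\|\hat Bk\|\simeq\|k\|$. So $\|h\|_{\cH^s}\simeq\||T|^{s-1}h\|$ for $s=0$ and $s=1$. Since the calculus is bounded, the norms $\||T|^\theta\cdot\|$ form a complex interpolation scale~\cite{AMN}. Therefore
\begin{align}\label{eq:scale}
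 \|h\|_{\cH^s}\simeq\||T|^{s-1}h\|\qquad(h\in\ran(T),\ 0\leq s\leq1).
\end{align}
Thus $|T|^{1-s}$ extends to an isomorphism $\cH\to\cH^s$, and $T$ extends to an isomorphism $\cH\to\cH^0$. In particular, $\chi_\pm$ and $\e^{-t|T|}$ extend boundedly to $\cH^s$, and $\e^{-t|T|}$ maps $\cH^s$ into $\cH$ for $t>0$. The two-sided quadratic estimate for $|T|$ and the function $z^{1-s}\e^{-z}$ becomes
\begin{align}\label{eq:weighted}
 \|h\|_{\cH^s}^2\simeq\int_0^\infty\|\e^{-t|T|}h\|^2\,t^{1-2s}\,\d t\qquad(h\in\cH^s,\ 0\leq s<1).
\end{align}
For $s=1$ we have a maximal estimate instead. We use $\NT$ also for functions of $(t,x)$. By Fubini's theorem,
\begin{align}\label{eq:fubini}
 \sup_{t>0}\fint_t^{2t}\|F(r)\|^2\,\d r\leq\|\NT F\|^2\lesssim\int_0^\infty\|F(t)\|^2\,\frac{\d t}t .
\end{align}

\begin{lemma}\label{lem:nt}
For all $h\in\cH$ we have $\|\NT(\e^{-t|T|}h)\|\lesssim\|h\|$.
\end{lemma}

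\begin{proof}
Write
\[
 \e^{-t|T|}h=(\e^{-t|T|}-R_t)h+R_t(1-P_t)h+R_tP_th .
\]
The first term satisfies a square function estimate by the bounded calculus, and the second does so by~\eqref{eq:Qt}. So~\eqref{eq:fubini} applies to both. For the third, let $\mathcal M$ be the Hardy--Littlewood maximal operator. Then $|P_th(y)|\lesssim(1+|x-y|/t)^n\mathcal Mh(x)$. Summing over dyadic annuli with Lemma~\ref{lem:od} gives $\NT(R_tP_th)\lesssim\mathcal Mh$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kato}]
We show that the Cauchy data of the elements of $X^s_\pm$ are exactly the functions
\begin{align}\label{eq:rep}
 f(t)=\e^{-|t||T|}h,\qquad h\in\chi_\pm\cH^s.
\end{align}
Statements (1) and (2), with $\cH^s_\pm=\chi_\pm\cH^s$, then follow from Lemmas~\ref{lem:pointwise} and~\ref{lem:nt}, \eqref{eq:weighted} and~\eqref{eq:fubini}. By the same results and Lemma~\ref{lem:ode}, every function~\eqref{eq:rep} comes from an element of $X^s_\pm$. We prove the converse for $\Omega_+$. The proof for $\Omega_-$ is the same with the signs exchanged.

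Let $(u,\phi)\in X^s_+$. Then $f\in\L^2_{\mathrm{loc}}((0,\infty);\cH)$ solves~\eqref{eq:ode}. Its mollifications in $t$ take values in $\dom(T)$ and are classical solutions. For these, the functions $r\mapsto\e^{-(t-r)|T|}\chi_+f(r)$ and $t\mapsto\e^{-(t-r)|T|}\chi_-f(t)$ have derivative zero. Passing to the limit, we get for all Lebesgue points $r<t$ of $f$
\[
 \chi_+f(t)=\e^{-(t-r)|T|}\chi_+f(r),\qquad\chi_-f(r)=\e^{-(t-r)|T|}\chi_-f(t).
\]
Since the $X^s$-norm is finite, $\|f(t)\|$ stays bounded along a sequence of Lebesgue points $t\to\infty$. Along this sequence the last expression tends weakly to zero. Hence $\chi_-f=0$. After a change on a null set, $f$ is smooth and
\begin{align}\label{eq:flow}
 f(t+r)=\e^{-t|T|}f(r)=\e^{-r|T|}f(t)\qquad(r,t>0).
\end{align}

If $s=1$, then by~\eqref{eq:fubini} there is a sequence $r\to0$ along which $f(r)$ converges weakly to some $h\in\chi_+\cH$. Now~\eqref{eq:flow} gives~\eqref{eq:rep}.

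If $s<1$, we use $f(r)-f(r')\in\ran(T)\subseteq\cH^s$. By~\eqref{eq:weighted} and~\eqref{eq:flow},
\[
 \|f(r)-f(r')\|_{\cH^s}^2\simeq\int_0^\infty\big\|(\e^{-r|T|}-\e^{-r'|T|})f(t)\big\|^2\,t^{1-2s}\,\d t.
\]
By dominated convergence this tends to zero as $r,r'\to\infty$ and as $r,r'\to0$. Since $f(r')\to0$ in $\L^2$ as $r'\to\infty$, the first limit shows that $f(r)\in\cH^s$. The second shows that $f(r)$ converges to some $h\in\chi_+\cH^s$ as $r\to0$. Again~\eqref{eq:flow} gives~\eqref{eq:rep}.

For (3), write $h=Tk$ with $k\in\chi_+\cH$. The function $-(B\e^{-t|T|}k)_\perp$ has $x$-gradient $f_\parallel(t)$ and $t$-derivative $(Bf(t))_\perp$. So we can choose the constant in $u$ such that
\begin{align}\label{eq:velocity}
 u[t]=-(B\e^{-t|T|}k)_\perp .
\end{align}
Now apply the strong continuity of the semigroup and Lemma~\ref{lem:nt}.
\end{proof}

\section{The Rellich argument}\label{sec:rellich}

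\noindent Throughout this section $\mu$ is symmetric. By Theorem~\ref{thm:kato} we have to invert the \emph{boundary maps} $h\mapsto h_\parallel$ and $h\mapsto h_\perp$ on $\cH^s_+$. For $h\in\cH$ with associated quantities $G$ and $\phi$, put
\[
 e(h)^2\coloneqq\Re\langle Bh,h\rangle=\int_{\IR^n}\big(\mu G\cdot\overline G+\kappa|\phi|^2\big)\,\d x,
\]
see~\eqref{eq:form}. Since $\mu$ is self-adjoint and nonnegative, \eqref{eq:symmetric} gives
\begin{align}\label{eq:strain}
 \|G+G^\top\|+\|\mu G\|\lesssim e(h).
\end{align}
We start with a Rellich identity and a duality principle in the style of~\cite{AAM,AMM}.

\begin{lemma}\label{lem:rellich}
If $h,k$ both belong to $\cH^1_+$ or both belong to $\cH^1_-$, then $\langle JBh,k\rangle=0$. In particular,
\begin{align}\label{eq:rellich}
 e(h)^2=2\Re\langle(Bh)_\perp,h_\perp\rangle=2\Re\langle(Bh)_\parallel,h_\parallel\rangle\qquad(h\in\cH^1_+).
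\end{align}
\end{lemma}

\begin{proof}
Let $f$ and $g$ be the extensions~\eqref{eq:rep} of $h$ and $k$. By~\eqref{eq:adjoint}, $JB$ is self-adjoint. Using $DJ=-JD$ we find
\[
 \frac{\d}{\d t}\langle JBf,g\rangle=-\langle DBf,JBg\rangle-\langle JBf,DBg\rangle=0 .
\]
The pairing tends to zero as $|t|\to\infty$, so it vanishes.
\end{proof}

\begin{lemma}\label{lem:duality}
Fix one of the two boundary maps and let $0\leq s\leq1$. The map has dense range at level $s$ if and only if it is injective at level $1-s$. It is bijective at level $s$ if and only if it is bijective at level $1-s$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, $\omega(h,k)\coloneqq\langle JD^{-1}h,k\rangle$ identifies $\cH^{1-s}$ with the dual of $\cH^s$. Since $D^{-1}$ exchanges the two components, the annihilators of $\cH^s_\perp$ and $\cH^s_\parallel$ are $\cH^{1-s}_\perp$ and $\cH^{1-s}_\parallel$, respectively.

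We have $\omega(Th,k)=\langle JBh,k\rangle$ for $h\in\dom(T)$ and $k\in\ran(T)$. By Lemma~\ref{lem:rellich} and density, $\cH^{1-s}_\pm$ annihilates $\cH^s_\pm$. Because of the splittings in Theorem~\ref{thm:kato}, the annihilator of $\cH^s_+$ is then exactly $\cH^{1-s}_+$.

Let $K^s\coloneqq\cH^s_\perp$ for the Dirichlet problem and $K^s\coloneqq\cH^s_\parallel$ for the traction problem. The range at level $s$ is dense precisely if $\cH^s_++K^s$ is dense, that is, if $\cH^{1-s}_+\cap K^{1-s}=\{0\}$. The map is bijective precisely if $\cH^s=\cH^s_+\oplus K^s$, and this property passes to annihilators.
\end{proof}

For elliptic systems one has $e(h)\simeq\|h\|$, and~\eqref{eq:rellich} gives the a priori estimates at once. For the Stokes system this equivalence can fail even on $\cH^1_+$. The following weaker estimates suffice.

\begin{proposition}\label{prop:criterion}
Suppose that
\begin{align}\label{eq:korn}
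 \|h\|\lesssim e(h)+\|h_\parallel\|\quad\text{and}\quad\|h\|\lesssim e(h)+\|h_\perp\|\qquad(h\in\cH^1_+).
\end{align}
Then $(\mathrm D)_s$ and $(\mathrm N)_s$ are well-posed for $s=0$ and $s=1$.
\end{proposition}

\begin{proof}
By~\eqref{eq:rellich} we have $e(h)^2\lesssim\|h\|\min\{\|h_\perp\|,\|h_\parallel\|\}$. With Young's inequality, \eqref{eq:korn} yields
\begin{align}\label{eq:apriori}
 \|h\|\simeq\|h_\parallel\|\simeq\|h_\perp\|\qquad(h\in\cH^1_+).
\end{align}
So both boundary maps are injective with closed range at level $1$. By Lemma~\ref{lem:duality} it remains to show that they are injective at level $0$.

Let $h=Tk\in\cH^0_+$ with $k\in\cH^1_+$, and let $G,\phi,\sigma$ be associated with $k$. Then $h_\parallel=-\nabla_x(Bk)_\perp$ and $h_\perp=\dv_x(Bk)_\parallel$.

If $h_\parallel=0$, then $(Bk)_\perp=0$. Hence $G=(0,k_\parallel)$, and $e(k)=0$ by~\eqref{eq:rellich}. Now~\eqref{eq:garding} with $\tau=0$ gives $k_\parallel=0$, and~\eqref{eq:apriori} gives $k=0$.

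If $h_\perp=0$, then $(Bk)_\parallel$ is orthogonal to the gradient $k_\parallel$. Again $e(k)=0$, so $\sigma=-\phi\Id$ by~\eqref{eq:strain}. Thus $h_\perp=0$ means $\nabla_x\phi=0$, and $\phi\in\L^2$ forces $\phi=0$. So $k_\perp=0$, and~\eqref{eq:apriori} gives $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp} for $s=0$ and $s=1$]
We verify~\eqref{eq:korn}.

In case~(a), put $Sf\coloneqq\rho f\rho$. Here $\n=(1,0,\dots,0)$, so $f=(\sigma_\perp,G_\parallel)$ and $Bf=(G_\perp,\sigma_\parallel)$. By mirror invariance, the pair $(\rho G\rho,\phi)$ has stress $\rho\sigma\rho$. It is therefore associated with $Sf$, and $BS=SB$. Moreover, $S$ preserves $\cH$ and $DS=-SD$. Hence $TS=-ST$, so $S$ maps $\cH^1_+$ to $\cH^1_-$. For $h\in\cH^1_+$ we conclude that
\[
 h=\chi_+(h-Sh)=\chi_+(h+Sh).
\]
Now we use that $\chi_+$ is bounded. Reading off the nonzero entries of $h\mp Sh$, we get
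\begin{align}\label{eq:slip}
 \|h\|\lesssim\sum_j\big(\|h_{0j}\|+\|h_{j0}\|\big)\quad\text{and}\quad\|h\|\lesssim\|h_{00}\|+\sum_{j,k}\|h_{jk}\| .
\end{align}
In the first estimate, $h_{j0}$ is an entry of $h_\parallel$. The shear stress $h_{0j}=(\mu G)_{0j}$ contains no pressure and is controlled by~\eqref{eq:strain}. In the second estimate, $h_{00}$ is an entry of $h_\perp$. The block $G'\coloneqq(h_{jk})=(G_{jk})$ is the gradient of a vector field on $\IR^n$, so
\[
 2\|G'\|^2+2\|\tr G'\|^2=\|G'+G'^\top\|^2\lesssim e(h)^2
\]
by Plancherel's theorem. This proves~\eqref{eq:korn}.

In case~(b) we have $e(h)=\|G\|$, so it suffices to bound the boundary pressure by $\|G\|$. As in~\cite{FKV}, we use harmonic functions. Let $(u,\phi)\in X^1_+$. Then $\phi$ and $W\coloneqq\nabla u-(\nabla u)^\top$ are harmonic, and $\nabla\phi=\dv(W)$. By Dahlberg's estimates~\cite{Dahlberg,Kenig}, every harmonic function $w$ in $\Omega_+$ with $\NT w\in\L^2$ and $\L^2$-trace $w[0]$ satisfies
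\[
 \|w[0]\|^2\simeq\int_0^\infty\|(\nabla w)[t]\|^2\,t\,\d t .
\]
Applying this to $\phi$ and to $W$ gives $\|\phi[0]\|\lesssim\|W[0]\|\leq2\|G\|$.
\end{proof}

\begin{remark}
The proof of~\eqref{eq:slip} does not use that $\mu$ is symmetric. For all complex mirror invariant coefficients, $1-S$ is an isomorphism from $\cH^1_+$ onto $\{f\in\cH:Sf=-f\}$, with inverse $\chi_+$. In other words, the slip problem on the half-space, in which normal velocity and shear stress are prescribed, is well-posed in $\dot\H^1\times\L^2$. This is the Stokes analogue of Kenig's observation.
\end{remark}

For $0<s<1$ we need no estimate like~\eqref{eq:korn}. We use instead that vertical translation decreases the energy, an idea related to the translation method of Savar\'e~\cite{Savare}. It makes $T$ accretive in the energy space, so that Kato's theorem on powers below $1/2$ applies.

For $h,k\in\cH^{1/2}_+$ with corresponding solutions $(u_h,\phi_h)$ and $(u_k,\phi_k)$, put
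\[
 E(h,k)\coloneqq\int_{\Omega_+}\big(\mu\nabla u_h\cdot\overline{\nabla u_k}+\kappa\phi_h\overline{\phi_k}\big).
\]

\begin{lemma}\label{lem:energy}
The form $E$ is an equivalent inner product on $\cH^{1/2}_+$. For $0\leq s\leq 1$ and $h,k\in\cH^1_+\cap\ran(T)$ we have
\begin{align}\label{eq:green}
 |E(h,k)|\leq\min\big\{\|h_\perp\|_{\cH^s},\|h_\parallel\|_{\cH^s}\big\}\,\|k\|_{\cH^{1-s}} .
\end{align}
\end{lemma}

\begin{proof}
We first recall Ne\v{c}as' inequality
\begin{align}\label{eq:necas}
 \|q\|_{\L^2(\Omega_+)}\lesssim\sup\bigg\{\Big|\int_{\Omega_+}q\,\overline{\dv v}\Big|:v\in\mathrm C_c^\infty(\Omega_+;\IC^d),\ \|\nabla v\|_{\L^2(\Omega_+)}\leq1\bigg\}
\end{align}
for $q\in\L^2(\Omega_+)$. To see it, let $\theta$ be a smooth function on the unit sphere with integral one and support in the cone $\{x_0>\|\nabla\psi\|_{\L^\infty}|x|\}$. The kernel $K(z)\coloneqq z|z|^{-d}\theta(z/|z|)$ has divergence $\delta_0$, and $\hat K$ is homogeneous of degree $-1$ and smooth away from the origin. For $g\in\mathrm C_c^\infty(\Omega_+)$, the field $v\coloneqq K*g$ is therefore supported in $\Omega_+$ and satisfies $\dv v=g$ and $\|\nabla v\|_{\L^2}\lesssim\|g\|_{\L^2}$. It decays like $|z|^{1-d}$, so it can be cut off at infinity with a vanishing error. This proves~\eqref{eq:necas}.

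Let $(u,\phi)\in X^{1/2}_+$. Applying~\eqref{eq:necas} to $\phi$ and using the equation gives $\|\phi\|_{\L^2(\Omega_+)}\lesssim\|\nabla u\|_{\L^2(\Omega_+)}$. With $U\coloneqq\nabla u+(\nabla u)^\top$ we have
\[
 2\partial_\alpha\partial_\beta u_i=\partial_\alpha U_{\beta i}+\partial_\beta U_{\alpha i}-\partial_iU_{\alpha\beta}.
\]
So~\eqref{eq:necas} applied to $\partial_\beta u_i$ gives $\|\nabla u\|_{\L^2(\Omega_+)}\lesssim\|U\|_{\L^2(\Omega_+)}$. The first claim now follows from~\eqref{eq:symmetric} and Theorem~\ref{thm:kato}.

For~\eqref{eq:green}, normalize $u_k$ as in~\eqref{eq:velocity} and let $f(t)=\e^{-t|T|}h$. By~\eqref{eq:ode} and~\eqref{eq:pairing},
\[
 \frac{\d}{\d t}\langle f_\perp(t),u_k[t]\rangle=\langle\sigma_h[t],(\nabla u_k)[t]\rangle .
\]
Integrating and using~\eqref{eq:reciprocity}, we get $E(h,k)=-\langle h_\perp,u_k[0]\rangle$. Since $\nabla_x(u_k[0])=k_\parallel$, this gives $|E(h,k)|\leq\|h_\perp\|_{\cH^s}\|k_\parallel\|_{\cH^{1-s}}$. As $E$ is Hermitian, we may exchange $(h,s)$ and $(k,1-s)$ to obtain the other bound.
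\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp} for $0<s<1$]
The solution with Cauchy data $\e^{-t|T|}h$ is a vertical translate of $(u_h,\phi_h)$, and the energy density is nonnegative. So $\e^{-t|T|}$ is a strongly continuous contraction semigroup on the Hilbert space $(\cH^{1/2}_+,E)$. Its negative generator $L$ is the realization of $T$ in this space. It is injective and m-accretive, and hence $L^{-1}$ is m-accretive as well.

Kato~\cite[Thm.~1.1]{Kato} proved that an m-accretive operator $L$ satisfies, for $0\leq\beta<1/2$, $\dom(L^\beta)=\dom(L^{*\beta})$ and
\[
 \|L^\beta h\|\simeq\|L^{*\beta}h\|,\qquad\Re(L^\beta h,L^{*\beta}h)\geq\cos(\pi\beta)\,\|L^\beta h\|\,\|L^{*\beta}h\|.
\]
Here norms and inner products are those of the underlying Hilbert space, and the constants depend only on $\beta$. We apply this with $\beta=|s-1/2|$, to $L$ if $s\geq1/2$ and to $L^{-1}$ otherwise.

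Let $h\in\cH^1_+\cap\dom(T^2)\cap\ran(T^2)$. Such $h$ are dense in $\cH^s_+$. Put $k\coloneqq|T|^{2s-1}h$, which lies in $\cH^1_+\cap\ran(T)$. Kato's theorem and~\eqref{eq:scale} give
\[
 \Re E(k,h)\gtrsim\big\||T|^{s-1/2}h\big\|_{\cH^{1/2}}^2\simeq\|h\|_{\cH^s}^2,\qquad\|k\|_{\cH^{1-s}}\simeq\|h\|_{\cH^s}.
\]
By~\eqref{eq:green} we conclude that
\[
 \|h\|_{\cH^s}\lesssim\min\big\{\|h_\perp\|_{\cH^s},\|h_\parallel\|_{\cH^s}\big\}.
\]
So both boundary maps are injective with closed range for every $0<s<1$. Lemma~\ref{lem:duality} shows that they are onto.
\end{proof}

\section{Holomorphic dependence}\label{sec:holomorphic}

\noindent It remains to prove stability. We use holomorphy as in~\cite[Sec.~6]{AKM} and~\cite[Sec.~6]{HT}. Working with all admissible $B$ lets us perturb the coefficients and the boundary at the same time.

\begin{lemma}\label{lem:lipschitz}
Let $B$ be admissible and $0\leq s\leq1$. If $\|B'-B\|_{\L^\infty}$ is sufficiently small, then the spectral projections $\chi'_\pm$ associated with $B'$ satisfy
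\[
 \|\chi'_\pm-\chi_\pm\|_{\cL(\cH^s)}\lesssim\|B'-B\|_{\L^\infty}.
\]
\end{lemma}

\begin{proof}
Let $\|Z\|_{\L^\infty}=1$. By Remark~\ref{rem:admissible}, the functions $B+zZ$ are uniformly admissible for $z$ in a disk whose radius does not depend on $Z$, and their resolvents on $\cH$ are holomorphic in $z$. By Proposition~\ref{prop:sfe}, the holomorphic functions
\[
 z\mapsto\frac2\pi\int_{1/m}^m\Theta^z_t\,\frac{\d t}t\in\cL(\cH)
\]
are uniformly bounded and converge strongly to $\chi^z_+-\chi^z_-$ as $m\to\infty$. So the limit is bounded and holomorphic. The Schwarz lemma gives the claim for $s=1$.

On $\cH^0$ we have $\chi_\pm=D(\hat B\chi_\pm\hat B^{-1})D^{-1}$, and $D\colon\cH\to\cH^0$ is unitary. This gives the claim for $s=0$. The remaining cases follow by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
For $\delta<\mu_\bullet/2$ the perturbed coefficients satisfy Assumption~\ref{ass} with comparable constants. The linear system that determines $(G,\phi)$ from $f$ in Lemma~\ref{lem:pointwise} has entries that are polynomial in $(\mu,\kappa,\nabla\psi)$. Its inverse is uniformly bounded, since a nonzero right-hand side in the trace condition can be removed by subtracting a multiple of $\Id$ from $G$. Hence $\|B'-B\|_{\L^\infty}\lesssim\eta$.

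By Lemma~\ref{lem:lipschitz}, the operator $U\coloneqq\chi'_+\chi_++\chi'_-\chi_-$ satisfies $\|U-1\|_{\cL(\cH^s)}\lesssim\eta$. For small $\delta$ it is invertible, and so it maps $\chi_+\cH^s$ onto $\chi'_+\cH^s$. Let $\Gamma$ be the boundary map and $\mathcal S$ the unperturbed solution operator. Then $\Gamma\mathcal S=1$, so $\|\Gamma U\mathcal S-1\|\lesssim\eta$ and $\Gamma U\mathcal S$ is invertible for small $\delta$. Thus the perturbed problem is well-posed with solution operator $U\mathcal S(\Gamma U\mathcal S)^{-1}$. This operator differs from $\mathcal S$ by at most $C\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:viscosity}]
For $\psi=0$ apply Theorem~\ref{thm:wp}(a). By~\eqref{eq:apriori} the solution operators for $s=1$ are bounded in terms of $d$ and $M$. The same holds for $s=0$, because the projections onto $\cH^0_+$ and onto $K^1$ in the proof of Lemma~\ref{lem:duality} are adjoint to each other. Theorem~\ref{thm:stable} extends well-posedness, with uniform bounds, to $\|\nabla\psi\|_{\L^\infty}<\delta$. The maximal estimates follow from Theorem~\ref{thm:kato}.

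Well-posedness of $(\mathrm D)_1$ and $(\mathrm N)_1$ gives $\|\Lambda_\nu g\|\simeq\|\nabla g\|$. Finally, by Theorem~\ref{thm:stable} the map $\nu\mapsto\Lambda_\nu$ is locally Lipschitz with uniform constants. The set of viscosities under consideration is convex, so the map is Lipschitz.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} P.~Auscher and A.~Axelsson, \emph{Weighted maximal regularity estimates and solvability of non-smooth elliptic systems I}, Invent. Math. \textbf{184} (2011).

\bibitem{AAM} P.~Auscher, A.~Axelsson and A.~McIntosh, \emph{Solvability of elliptic systems with square integrable boundary data}, Ark. Mat. \textbf{48} (2010).

\bibitem{AHLMT} P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh and Ph.~Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\IR^n$}, Ann. of Math. \textbf{156} (2002).

\bibitem{AMM} P.~Auscher, A.~McIntosh and M.~Mourgoglou, \emph{On $L^2$ solvability of BVPs for elliptic systems}, J. Fourier Anal. Appl. \textbf{19} (2013).

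\bibitem{AMN} P.~Auscher, A.~McIntosh and A.~Nahmod, \emph{Holomorphic functional calculi of operators, quadratic estimates and interpolation}, Indiana Univ. Math. J. \textbf{46} (1997).

\bibitem{AKM} A.~Axelsson, S.~Keith and A.~McIntosh, \emph{Quadratic estimates and functional calculi of perturbed Dirac operators}, Invent. Math. \textbf{163} (2006).

\bibitem{Dahlberg} B.~Dahlberg, \emph{Weighted norm inequalities for the Lusin area integral and the nontangential maximal functions for functions harmonic in a Lipschitz domain}, Studia Math. \textbf{67} (1980).

\bibitem{DKV} B.~Dahlberg, C.~Kenig and G.~Verchota, \emph{Boundary value problems for the systems of elastostatics in Lipschitz domains}, Duke Math. J. \textbf{57} (1988).

\bibitem{DM} M.~Dindo\v{s} and M.~Mitrea, \emph{The stationary Navier--Stokes system in nonsmooth manifolds: the Poisson problem in Lipschitz and $C^1$ domains}, Arch. Ration. Mech. Anal. \textbf{174} (2004).

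\bibitem{FKV} E.~Fabes, C.~Kenig and G.~Verchota, \emph{The Dirichlet problem for the Stokes system on Lipschitz domains}, Duke Math. J. \textbf{57} (1988).

\bibitem{Haardt} L.~Haardt, \emph{$\L^p$-extrapolation via non-local decay estimates: theory and applications to the generalized Stokes operator with rough coefficients}, arXiv:2609.10427.

\bibitem{HT} L.~Haardt and P.~Tolksdorf, \emph{On Kato's square root property for the generalized Stokes operator}, arXiv:2410.18787.

\bibitem{HM} T.~Hyt\"onen and A.~McIntosh, \emph{Stability in $p$ of the $H^\infty$-calculus of first-order systems in $L^p$}, Proc. Centre Math. Appl. Austral. Nat. Univ. \textbf{44} (2010).

\bibitem{HMP} T.~Hyt\"onen, A.~McIntosh and P.~Portal, \emph{Holomorphic functional calculus of Hodge--Dirac operators in $L^p$}, J. Evol. Equ. \textbf{11} (2011).

\bibitem{JK} D.~Jerison and C.~Kenig, \emph{The Dirichlet problem in non-smooth domains}, Ann. of Math. \textbf{113} (1981).

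\bibitem{Kato} T.~Kato, \emph{Fractional powers of dissipative operators}, J. Math. Soc. Japan \textbf{13} (1961).

\bibitem{Kenig} C.~Kenig, \emph{Harmonic Analysis Techniques for Second Order Elliptic Boundary Value Problems}, CBMS Regional Conference Series 83, Amer. Math. Soc., 1994.

\bibitem{KP} C.~Kenig and J.~Pipher, \emph{The Neumann problem for elliptic equations with non-smooth coefficients}, Invent. Math. \textbf{113} (1993).

\bibitem{KMW} M.~Kohr, S.~Mikhailov and W.~Wendland, \emph{Layer potential theory for the anisotropic Stokes system with variable $L_\infty$ symmetrically elliptic tensor coefficient}, Math. Methods Appl. Sci. \textbf{44} (2021).

\bibitem{McIntosh} A.~McIntosh, \emph{Operators which have an $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986).

\bibitem{MW} M.~Mitrea and M.~Wright, \emph{Boundary value problems for the Stokes system in arbitrary Lipschitz domains}, Ast\'erisque \textbf{344} (2012).

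\bibitem{Mourgoglou} M.~Mourgoglou, \emph{On the $L^p$-Neumann problem for divergence form elliptic equations in the upper half-space}, arXiv:2611.24808.

\bibitem{Rosen} A.~Ros\'en, \emph{Layer potentials beyond singular integral operators}, Publ. Mat. \textbf{57} (2013).

\bibitem{Savare} G.~Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. \textbf{152} (1998).

\end{thebibliography}

\end{document}
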